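\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakU}{\mathfrak{U}}

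\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}

\title{Semi-invariants for piecewise hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, in any characteristic, the ring of semi-invariants of
an arbitrary irreducible component of a module variety over a
piecewise hereditary algebra. This extends the known description
for regular modules over concealed-canonical algebras.
\end{abstract}

\maketitle

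We work over an algebraically closed field $\Bbbk$ of arbitrary
characteristic. Algebras whose modules we study are finite
dimensional, basic and connected, and varieties are reduced. For
integers $i$ and $j$, the set of integers $k$ with $i \leq k \leq j$
is written $[i, j]$.

\section*{Introduction}

We call an algebra piecewise hereditary if it is derived equivalent
to an acyclic quiver or to a weighted projective line. Examples are
the concealed-canonical algebras, the iterated tilted algebras and,
by Happel's theorem~\cite{Ha}, all quasi-tilted algebras.

Rings of semi-invariants were computed for Euclidean quivers by
Skowro\'nski and Weyman~\cite{SW2}, and for regular modules over
canonical algebras in~\cite{SW1, DL1, DL2}. Bobi\'nski~\cite{B1}
unified these results by presenting the ring as an explicit complete
intersection. His theorem has three restrictions. The algebra is
concealed-canonical, the dimension vector is that of a regular
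module with a homogeneous summand, and in positive characteristic
only the semi-invariants which extend to the ambient affine space
are described. The closest later results known to us concern moduli
spaces in characteristic $0$. For tame quasi-tilted algebras these
are products of projective spaces~\cite{B2} (see also~\cite{Ch}).
For any algebra, a component of a moduli space decomposes into
symmetric powers, provided it is normal~\cite{CK}.

Here we remove all three restrictions. Let $\Lambda$ be derived
equivalent to a hereditary category $\calH$ as above, and let
$\calZ$ be any irreducible component of a variety of
$\Lambda$-modules. A general module in $\calZ$ has the form
$\bigoplus_i X_i[i]$ with $X_i \in \calH$. We prove that every
semi-invariant on $\calZ$, and even on its normalization, is a
linear combination of determinantal ones. In particular the ring
$\SI[\calZ]$ is normal. We show that its weights are exactly those
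for which a general module in $\calZ$ is semi-stable, which is the
saturation property. Finally, we express $\SI[\calZ]$ by a product
formula in terms of rings $S(x_i)$ which depend only on $\calH$ and
the classes $x_i$ of the objects $X_i$. The precise statement is
Theorem~\ref{main}. Already in characteristic $0$ the normality, the
saturation and the product formula appear to be new.

It follows that the presentation from~\cite{B1} describes the whole
ring of semi-invariants in every characteristic. If $\Lambda$ is
derived equivalent to a Dynkin quiver, a Euclidean quiver or a
tubular algebra, then all the rings $S(x_i)$ are explicit, so we get
a description for every component. If $\calH$ is the category of
representations of any acyclic quiver, then $\SI[\calZ]$ is
Cohen--Macaulay. The moduli spaces are always normal, and in
characteristic $0$ the theorem of~\cite{B2} extends to all tame
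piecewise hereditary algebras. An example shows that the complete
intersection property does not survive outside the regular case. We
do not give generators and relations of $S(x)$ for general $x$ in
wild type, and we do not prove the Cohen--Macaulay property in
general for weighted projective lines.

The proof builds on the spanning theorem for
quivers~\cite{DW, DZ, SvdB}, on the theory of general
objects~\cite{Sc, CB2}, on spaces of projective presentations
(compare~\cite{IOTW}), and on Langton's elementary
modifications~\cite{La}. We also need a spanning theorem for vector
bundles on a weighted projective line. Over the complex numbers this
is a form of the known strange duality in genus zero (see~\cite{Be}
for an account). We prove it in all characteristics.

Sections~\ref{sec hereditary} and~\ref{sec piecewise} contain the
background on hereditary categories and piecewise hereditary
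algebras, and Section~\ref{sec semi} that on semi-invariants. In
Section~\ref{sec preliminary} we prove an extension property and
saturation. In Section~\ref{sec squid} we use the squid quiver to
obtain the spanning theorem. The main result and its consequences
occupy Section~\ref{sec main}.

\section{Hereditary categories} \label{sec hereditary}

From now on $\calH$ is either the category $\rep Q$ for an acyclic
quiver $Q$, or the category $\coh \bbX$ for a weighted projective
line $\bbX$. We write $\calD$ for its bounded derived category,
$K_0$ for its Grothendieck group and $\langle -, - \rangle$ for the
Euler form. Every object of $\calD$ is a finite sum $\bigoplus_i
X_i[i]$ with $X_i \in \calH$. On $\calH$ the bifunctor $\Ext^1$ is
right exact in both variables, and $\Ext^1(A, B)$ is dual to
$\Hom(B, \tau A)$. An object $X$ is rigid if $\Ext^1(X, X) = 0$.

We recall some facts about sheaves from~\cite{GL1}. Let $\lambda_1,
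\ldots, \lambda_t$ be the weighted points and $r_1, \ldots, r_t \geq
2$ their weights. We choose the coordinate on $\bbP^1$ so that all
$\lambda_a$ are finite, and call the other points ordinary. The
Picard group is generated by elements $\vec{x}_a$ and $\vec{c}$ with
$r_a \vec{x}_a = \vec{c}$. Each sheaf is the direct sum of a vector
bundle and a torsion sheaf. The torsion sheaves form uniserial tubes
indexed by $\bbP^1$, with $r_a$ simple objects over $\lambda_a$ and
one over an ordinary point. The classes of the simple objects of any
tube add up to the same class $h$, and there are no other relations
between them. We have $\langle x, h \rangle = - \langle h, x \rangle
= \rk x$.

For a line bundle $L$, the cokernels of the non-zero maps $L \to
L(\vec{c})$ form a flat family $(H_\lambda)_{\lambda \in \bbP^1}$ of
indecomposable sheaves of class $h$. By varying $L$ one can
prescribe the socles of the sheaves $H_{\lambda_a}$ independently.
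The class of a torsion sheaf is uniquely of the form $p h + [W]$,
where $p \geq 0$ and $W$ is a rigid torsion sheaf whose composition
factors omit a simple object of every tube
(see~\cite[Section~2]{B1}).

If $x$ is the class of an object of $\calH$, then $\frakM(x)$
denotes the stack of objects of class $x$. It is smooth of dimension
$- \langle x, x \rangle$, with deformation space $\Ext^1(X, X)$ at
$X$. Any two objects of class $x$ are cokernels of monomorphisms
$T^1 \to T^0$ with the same $T^1$ and $T^0$. Indeed, resolve them by
projective representations, or by the summands of the tilting bundle
$\bigoplus_{0 \leq \vec{y} \leq \vec{c}} \calO(\vec{y} - n \vec{c})$
with $n \gg 0$, and add contractible complexes. Hence $\frakM(x)$ is
irreducible.

Two standard facts will be used repeatedly. First, if $\Ext^1(X_k,
X_l) = 0$ for all $k \neq l$, then the direct sum morphism $\prod_k
\frakM([X_k]) \to \frakM(\sum_k [X_k])$ is surjective on deformation
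spaces at $(X_k)$, so its image is dense (compare~\cite{CBS}).
Likewise a rigid object is a dense point of its stack. Second, if
$Y' \to N \to Y'' \to Y'[1]$ is a non-split triangle in $\calD$,
then
\begin{equation} \label{eq End}
\dim \End(N) < \dim \End(Y' \oplus Y'').
\end{equation}
This follows from the long exact sequences, because the identity of
$Y''$ does not lift to $N$ (compare~\cite[Lemma~2.1]{Ri}).

\begin{lemma} \label{constants}
Every regular function on $\frakM(x)$ is constant.
\end{lemma}

\begin{proof}
An extension degenerates to the direct sum of its end terms, so a
regular function $f$ has the same value on both. This settles the
case of quivers. Two sheaves of class $x$ both contain $E :=
\calO(-n \vec{c})^{\rk x}$ for $n \gg 0$, with torsion quotients. It
remains to compare $f(E \oplus N)$ and $f(E \oplus N')$ for
semisimple $N$ and $N'$ of the same class. One passes from $N$ to
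$N'$ by repeatedly replacing the sum of the simple objects of one
tube by that of another. This does not change the value, since
$\lambda \mapsto f(Y \oplus H_\lambda)$ is constant on $\bbP^1$ for
each $Y$.
\end{proof}

Let $v$ and $x$ be classes of objects of $\calH$. We denote by
$\hom(v, x)$ and $\ext(v, x)$ the dimensions of $\Hom(V, X)$ and
$\Ext^1(V, X)$ for general $V$ and $X$ of these classes. We write $V
\perp X$ if $\RHom(V, X) = 0$. We write $V \perp x$ if this holds
for some $X$ of class $x$, and $v \perp x$ if it holds for some $V$
and $X$. The next lemma comes from the theory of general objects
developed by Schofield~\cite{Sc} and Crawley-Boevey~\cite{CB2}. We
include their argument.

\begin{lemma} \label{Schofield}
If $n v \perp x$ for some $n \geq 1$, then $v \perp x$.
\end{lemma}

\begin{proof}
We claim that every $X$ of class $x$ has a quotient $C$ with
$\ext(v, x) \leq - \langle v, [C] \rangle$. If $\hom(v, x) = 0$,
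take $C := X$. Otherwise consider the triples $(V', X', \varphi)$,
where $V'$ and $X'$ are general of classes $v$ and $x$ and $\varphi
\in \Hom(V', X')$. They form an irreducible stack of dimension
$\hom(v, x) - \langle v, v \rangle - \langle x, x \rangle$. On a
dense open substack the kernel, image and cokernel of $\varphi$ have
constant classes $a$, $b \neq 0$ and $c$. A triple with these
classes consists of three objects and two extensions, so all such
triples form a stack of dimension
\[
- \langle a, a \rangle - \langle b, b \rangle - \langle c, c \rangle
- \langle b, a \rangle - \langle c, b \rangle.
\]
Since $v = a + b$ and $x = b + c$, comparing dimensions gives
$\ext(v, x) \leq - \langle a, c \rangle$. By properness of Quot
schemes, every object of class $v$ has a subobject of class $a$, and
$X$ has a quotient of class $c$. The first fact yields $\ext(v, c)
\geq - \langle a, c \rangle \geq \ext(v, x)$. Thus we may replace
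$X$ by this proper quotient, and the claim follows by noetherian
induction.

Now choose $W \perp X$ with $[W] = n v$ and $[X] = x$. For each
quotient $C$ of $X$ we have $\Ext^1(W, C) = 0$, so $\langle v, [C]
\rangle \geq 0$. Hence $\ext(v, x) = 0$. As $\langle v, x \rangle =
0$, also $\hom(v, x) = 0$.
\end{proof}

\section{Piecewise hereditary algebras} \label{sec piecewise}

Let $\Lambda$ be an algebra derived equivalent to $\calH$, and let
$\Delta$ be its quiver, which is known to be acyclic. We identify
the derived category of $\Lambda$ with $\calD$ by an equivalence
$\RHom(T, -)$, where $T = \bigoplus_j T_j[j]$ is a tilting complex
and $T_j \in \calH$. Such an equivalence is compatible with
families. The projective modules are the sums of summands of $T$,
and
\begin{equation} \label{eq TT}
\Ext^1(T_j, T_l) = 0 \qquad \text{for } l \leq j.
\end{equation}
For $X \in \calH$, the object $X[i]$ is a module if and only if
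$\Hom(T_j, X) = 0$ for $j \neq i$ and $\Ext^1(T_j, X) = 0$ for $j
\neq i - 1$.

The type of a module $\bigoplus_i X_i[i]$ is the sequence $\bx =
(x_i)$ of the classes of the objects $X_i$. Fix the type $\bx$ of
some module. Let $\frakU_i \subseteq \frakM(x_i)$ be the non-empty
open substack of those $X$ for which $X[i]$ is a module. Since
$\langle [T_j], x_i \rangle = 0$ for $j \neq i - 1, i$, an object
$X$ of class $x_i$ belongs to $\frakU_i$ if and only if
\begin{equation} \label{eq U}
\Ext^1(T_j, X) = 0 \text{ for } j \geq i \quad \text{and} \quad
\Hom(T_j, X) = 0 \text{ for } j < i.
\end{equation}

For a dimension vector $\bd$, let $\rep_\Lambda(\bd)$ be the variety
of $\Lambda$-modules of dimension vector $\bd$. It is a closed
$\GL(\bd)$-stable subset of the affine space $\rep_\Delta(\bd)$. Let
$\bd_i$ be the dimension vector of $X_i[i]$ and $\bd := \sum_i
\bd_i$. Then $\frakU_i = [\calU_i / \GL(\bd_i)]$ for a smooth
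irreducible open subset $\calU_i$ of $\rep_\Lambda(\bd_i)$. The
modules of type $\bx$ form the image of the morphism
\begin{equation} \label{eq sum}
\GL(\bd) \times \prod_i \calU_i \to \rep_\Lambda(\bd), \qquad
(g, (M_i)) \mapsto g \ast \bigoplus_i M_i.
\end{equation}
We denote the closure of this image by $\calZ(\bx)$. Only finitely
many types occur in a given dimension vector. Therefore every
irreducible component of $\rep_\Lambda(\bd)$ is of the form
$\calZ(\bx)$.

Let $\calK \subseteq \calD$ consist of the cones of the maps $P_1
\to P_0$ between projective modules. Equivalently, $V \in \calK$ if
and only if $\Hom(T, V[k]) = 0$ for $k > 0$ and $\Hom(V, T[k]) = 0$
for $k > 1$. Thus $\calK$ is closed under extensions and direct
summands, and belonging to $\calK$ is an open condition. If $V \in
\calH$ and $V[i] \in \calK$, then
\begin{equation} \label{eq K}
\Ext^1(T_j, V) = 0 \text{ for } j \geq i \quad \text{and} \quad
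\Ext^1(V, T_j) = 0 \text{ for } j < i.
\end{equation}
Every element of $K_0$ is the class of an object of $\calK$. After
adding contractible complexes, any two objects of $\calK$ of the
same class are cones of elements of a single space $\Hom(P_1, P_0)$.

\section{Semi-invariants} \label{sec semi}

We identify $\theta \in K_0$ with the weight $\langle \theta, -
\rangle \in \bbZ^{\Delta_0}$. If $\calZ$ is a variety with an action
of $\GL(\bd)$, then $\SI[\calZ]_\theta$ is the space of \emph{all}
$f \in \Bbbk[\calZ]$ such that
\[
f(g^{-1} \ast z) = \prod_{a \in \Delta_0} (\det g(a))^{\theta(a)}
\cdot f(z) \qquad (g \in \GL(\bd), \ z \in \calZ).
\]
We put $\SI[\calZ] := \bigoplus_{\theta \in K_0} \SI[\calZ]_\theta$.
For sincere $\bd$ this is $\Bbbk[\calZ]^{\SL(\bd)}$. In general it
is a Laurent polynomial ring over $\Bbbk[\calZ]^{\SL(\bd)}$, with
one variable for each vertex outside the support of $\bd$. A module
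$M$ is $\theta$-semi-stable if $\theta(M) = 0$ and $\theta(N) \leq
0$ for all submodules $N$ of $M$.

Let $V \in \calK$ be the cone of $f \colon P_1 \to P_0$, let $\theta
:= [V]$, and suppose $\theta(\bd) = 0$. Then $c^V(M) := \det \Hom(f,
M)$ is a semi-invariant of weight $\theta$, determined by $V$ up to
a non-zero scalar. It is non-zero at $M$ if and only if $\RHom(V, M)
= 0$. The first part of the following result is proved
in~\cite{DW, DZ} (see also~\cite{SvdB, Do}), and the second
in~\cite{Ki}.

\begin{proposition} \label{known}
Let $\theta(\bd) = 0$.
\begin{enumerate}
\item The image of $\SI[\rep_\Delta(\bd)]_\theta$ in
$\Bbbk[\rep_\Lambda(\bd)]$ is spanned by the functions $c^V$ with $V
\in \calK$ of class $\theta$.
\item A module $M \in \rep_\Lambda(\bd)$ is $\theta$-semi-stable if
and only if $f(M) \neq 0$ for some $n \geq 1$ and $f \in
\SI[\rep_\Delta(\bd)]_{n \theta}$. \qed
\end{enumerate}
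\end{proposition}

\begin{corollary} \label{inH}
If $\theta$ is the class of an object of $\calK \cap \calH$, then in
part~\textup{(1)} it suffices to take $V \in \calK \cap \calH$.
\end{corollary}

\begin{proof}
Present the given object and an arbitrary $V \in \calK$ of class
$\theta$ in one space $\Hom(P_1, P_0)$. The maps $f$ whose cone lies
in $\calH$ form a dense open subset, and $\det \Hom(f, -)$ depends
polynomially on $f$.
\end{proof}

We need a criterion for lifting semi-invariants. For an earlier use
of Koszul resolutions in this context see~\cite{Zu}.

\begin{lemma} \label{lifting}
Suppose that the matrix entries of a set of defining relations of
$\Lambda$ form a regular sequence in $A := \Bbbk[\rep_\Delta(\bd)]$,
and let $I$ be the ideal they generate. Then every semi-invariant in
$A / I$ is the image of a semi-invariant of the same weight in $A$.
\end{lemma}

\begin{proof}
Put $G := \GL(\bd)$. Call a $G$-module good if it has a good
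filtration. Good modules have no higher cohomology, and they are
closed under tensor products and direct
summands~\cite[Chapter~II.4]{Ja}. Characters are good, and so are
the coordinate rings of representation spaces of
quivers~\cite[Proposition~4.1]{DM}. Let $E$ be the dual of the
representation space of the quiver whose arrows are the relations.
Then $A$ and all $\Sym^k E$ are good.

We claim that $H^i(G, \bigwedge^j E \otimes N) = 0$ if $N$ is good
and $i \geq \max(j, 1)$. This is clear for $j = 0$. For $j \geq 1$
use the exact sequence
\[
0 \to \textstyle\bigwedge^j E \to \bigwedge^{j - 1} E \otimes E \to
\bigwedge^{j - 2} E \otimes \Sym^2 E \to \cdots \to \Sym^j E \to 0.
\]
It reduces the claim to the vanishing of $H^{i - k + 1}(G,
\bigwedge^{j - k} E \otimes \Sym^k E \otimes N)$ for $k \in [1, j]$,
which holds by induction.

The Koszul complex resolves $I$ by the modules $\bigwedge^j E
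\otimes A$ with $j \geq 1$. For each character $\chi$ the claim
gives $H^j(G, \bigwedge^j E \otimes A \otimes \chi) = 0$. Hence
$H^1(G, I \otimes \chi) = 0$, as required.
\end{proof}

We now define the corresponding notions for $\calH$. Let $\calX$ be
the universal family over $\frakM(x)$, and for $V \in \calD$ put
$\calL_V := (\det \RHom(V, \calX))^{-1}$. This line bundle is
multiplicative in triangles, so up to isomorphism it depends only on
$[V]$. Using a basis of $K_0$ we fix representatives $\calL_v$ with
$\calL_v \otimes \calL_w = \calL_{v + w}$. By Lemma~\ref{constants},
an isomorphism $\calL_V \simeq \calL_{[V]}$ is unique up to a
scalar.

If $V \in \calH$ and $\langle [V], x \rangle = 0$, then $\RHom(V,
\calX)$ is locally given by a square matrix. Its determinant is a
section $c^V$ of $\calL_V$, which is non-zero exactly at the objects
$X$ with $V \perp X$. We put
\[
S(x)_v := \Gamma(\frakM(x), \calL_v) \quad \text{for } v \perp x,
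\qquad S(x) := \bigoplus_{v \perp x} S(x)_v.
\]
Thus $S(x)$ is a $K_0$-graded domain. For a sincere dimension vector
$x$ of a quiver it is the usual ring of semi-invariants,
by~\cite{DW}.

\begin{lemma} \label{dense}
Let $v \perp x$. The sections $c^V$, for $V$ in a non-empty open
substack of $\frakM(v)$, span the same space as all the sections
$c^V$ with $V$ of class $v$.
\end{lemma}

\begin{proof}
Write an arbitrary object of class $v$ and an object of the substack
as cokernels of monomorphisms $T^1 \to T^0$. The monomorphisms $f$
whose cokernel lies in the substack are dense among all
monomorphisms. The associated section of $\calL_{T^0} \otimes
\calL_{T^1}^{-1}$, restricted to a quasi-compact dense open substack
of $\frakM(x)$, depends regularly on $f$. The assertion follows, as
in~\cite[Section~4]{B2}.
\end{proof}

The two settings are related as follows. If $P$ is the projective
module at a vertex $a$ and $M = X[i]$ is a module, then $\RHom(P, X)
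= M(a)[-i]$. Consequently, compatibly with products,
\begin{equation} \label{eq dictionary}
\SI[\calU_i]_\theta = \Gamma(\frakU_i, \calL_{(-1)^i \theta}).
\end{equation}

\section{Preliminary results} \label{sec preliminary}

In this section we fix $\Lambda$ and a type $\bx$, and we put $\calZ
:= \calZ(\bx)$. The complement of $\frakU_i$ may contain divisors.
Nevertheless the sections of interest have no poles along them.

\begin{proposition} \label{extension}
Let $V \in \calH$ satisfy $V[i] \in \calK$ and $V \perp x_i$. Then
every section of $\calL_V$ over $\frakU_i$ extends to $\frakM(x_i)$.
In particular, $\Gamma(\frakU_i, \calO) = \Bbbk$.
\end{proposition}

\begin{proof}
Let $s$ be such a section and $R := \Bbbk[[z]]$. As $\frakM(x_i)$ is
smooth, a pole of $s$ would be detected on a formal arc through a
general point of the polar divisor. It therefore suffices to show
that $s$ has non-negative order on each flat family $\calX$ over $R$
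whose generic fibre lies in $\frakU_i$ and in the locus $c^V \neq
0$.

The function $s / c^V$ depends only on the generic fibre, and the
order of $c^V$ on $\calX$ is the length $\ell(\calX)$ of the
$R$-module $\Ext^1(V, \calX)$. So it is enough to find a family with
the same generic fibre, with special fibre in $\frakU_i$, and with
no larger value of $\ell$. Let $X := \calX / z \calX$, and let
$\ell_j(\calX)$ be the length of the torsion part of $\Ext^1(T_j,
\calX)$. For $j \geq i$ this whole module is torsion, and for $j <
i$ we have $\Hom(T_j, \calX) = 0$. We achieve the two conditions
in~\eqref{eq U} in turn.

Suppose that $\Ext^1(T_j, X) \neq 0$ for some $j \geq i$. Let $Y$ be
the image of a non-zero map $X \to \tau T_j$, and put $\calX' :=
\Ker(\calX \to Y)$. This is a flat family with the same generic
fibre. Since $Y \subseteq \tau T_j$, we have $\Ext^1(T_j, Y) \neq
0$. Moreover $\Hom(N, Y) = 0$ if $N = V$ or $N = T_l$ with $l \leq
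j$, by~\eqref{eq K} and~\eqref{eq TT}. For these $N$ we get exact
sequences
\[
0 \to \Ext^1(N, \calX') \to \Ext^1(N, \calX) \to \Ext^1(N, Y) \to 0.
\]
Hence $\ell$ does not increase, while the finite sequence $(\ell_i,
\ell_{i + 1}, \ldots)$ decreases lexicographically. After finitely
many steps $\Ext^1(T_j, X) = 0$, or equivalently $\Ext^1(T_j, \calX)
= 0$, for all $j \geq i$.

Suppose next that $\Hom(T_j, X) \neq 0$ for some $j < i$. Let $Y$ be
the image of a non-zero map $T_j \to X$, and let $\calX'$ be $z^{-1}$
times the preimage of $Y$ in $\calX$. Then $\calX \subseteq \calX'$
and $\calX' / \calX \simeq Y$. Since $Y$ is a quotient of $T_j$, we
have $\Ext^1(N, Y) = 0$ if $N = V$ or $N = T_l$ with $l \geq j$,
again by~\eqref{eq K} and~\eqref{eq TT}. For these $N$ the map
$\Ext^1(N, \calX) \to \Ext^1(N, \calX')$ is surjective. So $\ell$
does not increase, and the vanishing obtained above is preserved.
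For $l \in [j, i - 1]$ the kernel of this map is $\Hom(T_l, Y)$,
which is non-zero for $l = j$. Hence $(\ell_{i - 1}, \ell_{i - 2},
\ldots)$ decreases lexicographically. After finitely many steps $X
\in \frakU_i$.

The last assertion is the case $V = 0$, combined with
Lemma~\ref{constants}.
\end{proof}

Observe that, for $V = \bigoplus_j V_j[j] \in \calK$ with $\langle
[V], \bd \rangle = 0$, the function $c^V$ is non-zero on $\calZ$ if
and only if $V_j \perp x_i$ for all $i$ and $j$.

\begin{proposition} \label{saturation}
If $\calZ$ contains a $\theta$-semi-stable module, then $c^V$ is
non-zero on $\calZ$ for some $V \in \calK$ of class $\theta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{known} there are $n \geq 1$, an object $W \in
\calK$ of class $n \theta$, and a module $M$ of type $\bx$ such that
$c^W(M) \neq 0$. Choose $V = \bigoplus_j V_j[j] \in \calK$ of class
$\theta$ with $\dim \End(V)$ minimal. Since $\calK$ is closed under
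extensions, \eqref{eq End} gives $\Hom(V_j, V_{j - 1}) = 0$ for all
$j$. Hence $N := V^{\oplus n}$ satisfies
\begin{equation} \label{eq NN}
\Hom(N, N[1]) = \bigoplus_j \Ext^1(V_j^{\oplus n}, V_j^{\oplus n}).
\end{equation}

Present $N$ and $W$ in one space $\Hom(P_1, P_0)$, with $N$ the cone
of $f$. Let $B$ be a smooth chart of $\prod_j \frakM(n [V_j])$, with
a point $b$ over $(V_j^{\oplus n})$. The direct sum of the shifted
universal objects is a deformation of $N$. Lifting the presentation
$f$ and shrinking $B$, we write it as the cone of a morphism $B \to
\Hom(P_1, P_0)$ which sends $b$ to $f$. Consider the induced
morphism
\[
\Aut(P_1) \times \Aut(P_0) \times B \to \Hom(P_1, P_0).
\]
At $(1, 1, b)$ the tangent directions of the two groups give the
null-homotopic maps. The quotient by these maps is $\Hom(N, N[1])$,
and the tangent space of $B$ surjects onto it by~\eqref{eq NN}. So
the morphism is dominant.

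Its image therefore meets the non-empty open set of those $g$ with
$\det \Hom(g, M) \neq 0$. Thus we may assume that $W = \bigoplus_j
W_j[j]$ with $[W_j] = n [V_j]$. Then $n [V_j] \perp x_i$, and
Lemma~\ref{Schofield} gives $[V_j] \perp x_i$ for all $i$ and $j$.
It remains to replace each $V_j$ by a general object of its class,
which keeps $V$ in $\calK$.
\end{proof}

\section{The squid quiver} \label{sec squid}

The goal of this section is to show that the sections $c^V$ span
$S(x)$. The main case is that of vector bundles, so let $\calH =
\coh \bbX$. Fix the class $e$ of a vector bundle of rank $\rho \geq
1$, and let $\frakB(e) \subseteq \frakM(e)$ be the open substack of
vector bundles. We model it on a squid algebra, whose connection
with parabolic bundles appears in~\cite{CB1}.

For $j \in [1, r_a - 1]$ let $C_{a, j} := \calO(j \vec{x}_a) /
\calO$. Then
\[
T := \calO \oplus \calO(\vec{c}) \oplus \bigoplus_{a, j} C_{a, j}[-1]
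\]
is a tilting complex. A module over the corresponding squid algebra
consists of two maps $A, B \colon M_\infty \to M_0$ and of arms
\[
M_0 \xrightarrow{\gamma_a} M_{a, r_a - 1} \to \cdots \to M_{a, 1}
\qquad (a \in [1, t]),
\]
subject to the relations $\gamma_a (A - \lambda_a B) = 0$. The
spaces $M_\infty$, $M_0$ and $M_{a, j}$ correspond to
$\calO(\vec{c})$, $\calO$ and $C_{a, j}[-1]$.

Assume for the moment that
\begin{equation} \label{eq strict}
\rho \geq 2 \quad \text{and} \quad \langle [S], e \rangle < 0
\text{ for every simple sheaf } S.
\end{equation}
Let $\bd$ be the vector corresponding to $e$. Put $N :=
\bd(\infty)$, $w_a := \bd(a, r_a - 1)$ and $m := \sum_a w_a$. Then
$\bd(0) = N + \rho$ and
\[
0 < \bd(a, 1) < \cdots < \bd(a, r_a - 1) = w_a < \rho.
\]
A twist by a multiple of $\vec{c}$ does not change the arms, so we
may assume that $N \geq m^2 + 2$. Let $\calY \subseteq
\rep_\Delta(\bd)$ be the subscheme defined by the relations. Let
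$\calY' \subseteq \calY$ be the open set on which $\gamma :=
(\gamma_a) \colon M_0 \to \bigoplus_a M_{a, r_a - 1}$ is surjective.
Finally, let $\calU \subseteq \calY'$ be the open set on which all
maps in the arms are surjective and all non-trivial linear
combinations of $A$ and $B$ are injective.

\begin{lemma} \label{squid}
The scheme $\calY$ is a normal irreducible complete intersection of
codimension $m N$, and $\Bbbk[\calY] = \Bbbk[\calU]$. Moreover,
$[\calU / \GL(\bd)]$ is a dense open substack of $\frakB(e)$.
\end{lemma}

\begin{proof}
Put $\delta := \dim \rep_\Delta(\bd) - m N$. For fixed arms the
relations are linear in $(A, B)$. Let $J$ be the image of $\gamma$,
and let $D$ be the operator acting on $M_{a, r_a - 1}$ by
$\lambda_a$. Put $s := \dim J$ and $u := \dim(J + D J)$. Then the
relations impose $u N$ independent conditions. In particular,
$\calY'$ is smooth and irreducible of dimension $\delta$.

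The maps $\gamma$ of rank $s$ have codimension $(m - s)(N + \rho -
s)$. Hence the part of $\calY$ with given $s < u$ has dimension at
most
\[
\delta - (m - s)(N + \rho - s) + (m - s - 1) N \leq \delta - N + m^2
\leq \delta - 2.
\]
If $s = u < m$, then $J$ is $D$-stable, so it is the direct sum of
the images of the maps $\gamma_a$. Let $k_a$ be their codimensions,
so that $m - u = \sum_a k_a > 0$. The corresponding part of $\calY$
has dimension at most
\[
\delta - \sum_a k_a (N + \rho - w_a + k_a) + N \sum_a k_a =
\delta - \sum_a k_a (\rho - w_a + k_a) \leq \delta - 2.
\]

Now consider $\calY' \setminus \calU$. The dimensions along each arm
decrease strictly, so surjectivity fails only in codimension at
least $2$. Fix the arms, with $\gamma$ surjective. On the space of
solutions $(A, B)$, the combination of $A$ and $B$ attached to an
ordinary point maps linearly onto $\Hom(M_\infty, M_0)$. It fails to
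be injective in codimension $\rho + 1$. As the point varies, we get
codimension at least $\rho \geq 2$. The combination $A - \lambda_a
B$ maps onto $\Hom(M_\infty, \Ker \gamma_a)$, and fails to be
injective in codimension $\rho - w_a + 1 \geq 2$.

Thus $\dim(\calY \setminus \calU) \leq \delta - 2$. Since $\calY$ is
defined by $m N$ equations, it is an irreducible complete
intersection which is regular in codimension one. The first two
assertions follow.

Let $X \in \calD$ correspond to $M \in \calU$. For $j \in [1, r_a -
1]$, the complex $\RHom(\calO(j \vec{x}_a), X)$ is the space
$\Ker(M_0 \to M_{a, j})$ placed in degree $0$. Each simple sheaf $S$
is the cokernel of a map $\calO \to \calO(\vec{c})$, or of a map
$\calO(j \vec{x}_a) \to \calO((j + 1) \vec{x}_a)$ with $j \in [0,
r_a - 1]$. By the definition of $\calU$, all these maps become
injective under $\Hom(-, X)$. So $\RHom(S, X)$ is concentrated in
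degree $1$ for every $S$. Any non-zero sheaf $Y$ has $\Ext^1(S, Y)
\neq 0$ for some $S$, by Serre duality. Hence $X$ is a sheaf, and it
has no simple subsheaf. This gives an open immersion into
$\frakB(e)$, which is dense by irreducibility.
\end{proof}

We now drop the assumption~\eqref{eq strict}.

\begin{lemma} \label{bundles}
If $V \perp e$, then $\Gamma(\frakB(e), \calL_V)$ is spanned by the
sections $c^{V'}$ with $V' \in \calH$ and $[V'] = [V]$. In
particular, $\Gamma(\frakB(e), \calO) = \Bbbk$.
\end{lemma}

\begin{proof}
If $\rho = 1$, then $\frakB(e)$ has one point and the assertion is
clear. Let $\rho \geq 2$. In each case below we first take $V = 0$,
which shows that isomorphisms of line bundles on $\frakB(e)$ are
unique up to scalars. The torsion part $V_0$ of $V$ satisfies
$\Hom(V_0, E) = 0$ for all bundles $E$, and $\langle [V_0], e
\rangle = 0$. So $c^{V_0}$ has no zeros on $\frakB(e)$, and we may
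assume that $V$ is a vector bundle.

Suppose that~\eqref{eq strict} holds. After twisting $e$ and $V$ we
may assume in addition that $\Ext^1(\calO \oplus \calO(\vec{c}), V)
= 0$. Since also $\Ext^1(V, C_{a, j}) = 0$, the bundle $V$ belongs
to the class $\calK$ of the squid algebra. By Lemma~\ref{squid}, a
section of $\calL_V$ is determined by a semi-invariant of weight
$[V]$ on $\calY$. This semi-invariant lifts to $\rep_\Delta(\bd)$ by
Lemma~\ref{lifting}, and Corollary~\ref{inH} gives the assertion.

In general we use induction on the rank of $K_0$. If~\eqref{eq
strict} fails, then $\langle [S], e \rangle = 0$ for some simple
sheaf $S$, which is necessarily rigid. The category $S^\perp$ of
sheaves $X$ with $S \perp X$ is equivalent to $\coh \bbX'$, where
$\bbX'$ has one weight lowered by one~\cite[Section~9]{GL2}. It
contains all bundles of class $e$, so $\frakB(e)$ is the same for
$\bbX$ and $\bbX'$. Form the universal extension
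\[
0 \to V \to \overline{V} \to S^n \to 0, \qquad n := \dim \Ext^1(S, V).
\]
Then $\overline{V}$ is a bundle in $S^\perp$, and $\calL_V \simeq
\calL_{\overline{V}}$ on $\frakB(e)$. By induction and
Lemma~\ref{dense}, the sections of this line bundle are spanned by
those $c^U$ for which $U \in S^\perp$ is a bundle of class
$[\overline{V}]$. For such $U$ we have $\dim \Hom(U, S) = \langle
[\overline{V}], [S] \rangle \geq n$, so there is an epimorphism $U
\to S^n$. Its kernel $V'$ has class $[V]$, and $c^{V'} = c^U$ on
$\frakB(e)$ up to a scalar.
\end{proof}

In the next statement $\calH$ is again of either kind.

\begin{proposition} \label{spanning}
If $v \perp x$, then $S(x)_v$ is spanned by the sections $c^V$ with
$V \in \calH$ of class $v$.
\end{proposition}

\begin{proof}
For $\calH = \rep Q$ this is Corollary~\ref{inH} with $\Lambda =
\Bbbk Q$. Let $\calH = \coh \bbX$.

Assume first that $\rk x > 0$. Choose $X$ of class $x$ with $\dim
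\End(X)$ minimal, and write $X = E \oplus W$, where $E$ is a bundle
of class $e$ and $W$ is torsion. By~\eqref{eq End} there are no
extensions between complementary summands of $X$. As $\langle h, e
\rangle < 0$, the sheaf $W$ has no subsheaf of class $h$. So its
indecomposable summands are rigid, and $W$ is rigid. Hence the
morphism $\frakB(e) \to \frakM(x)$ given by $E' \mapsto E' \oplus W$
has dense image. Pull-back along it embeds $S(x)_v$ in
$\Gamma(\frakB(e), \calL_v)$. For general $V$ of class $v$ we have
$V \perp W$, so $c^V$ pulls back to a non-zero multiple of $c^V$.
These sections span, by Lemmas~\ref{bundles} and~\ref{dense}.

Now let $x = p h + [W]$ as in Section~\ref{sec hereditary}. If $p =
0$, then $\frakM(x)$ has a dense point and $\dim S(x)_v = 1$. Let $p
> 0$. The morphism
\[
\pi \colon (\bbP^1)^p \to \frakM(x), \qquad (y_1, \ldots, y_p)
\mapsto W \oplus H_{y_1} \oplus \cdots \oplus H_{y_p},
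\]
has dense image. Hence $\rk v = \langle v, h \rangle = 0$, and we
may write $v = q h + [W']$ in the same way. The sheaves $V_\mu := W'
\oplus H_{\mu_1} \oplus \cdots \oplus H_{\mu_q}$, with all $\mu_l$
finite and ordinary, are dense in $\frakM(v)$. In particular $W'
\perp W$.

Choose the family $(H_\lambda)$ so that no socle of an $H_\lambda$
is a composition factor of $W'$. Then $W' \perp H_\lambda$ for all
$\lambda$. On this family $c^{H_{\mu_l}}$ has a simple zero at
$\mu_l$ and no other zeros. Therefore $\pi^* \calL_v \simeq \calO(q,
\ldots, q)$, and $\pi^* c^{V_\mu}$ is a non-zero multiple of
$\prod_{k, l} (y_k - \mu_l)$.

For $s \in S(x)_v$, the rational function $\pi^*(s / c^{V_\mu})$ is
symmetric. So $\pi^* s$ is a symmetric polynomial of degree at most
$q$ in each variable. It is thus a form of degree $q$ in the
elementary symmetric polynomials $\sigma_0 = 1, \sigma_1, \ldots,
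\sigma_p$. The polynomials $\prod_k (y_k - \mu)$, for ordinary
$\mu$, span the linear forms in the $\sigma_j$. Hence the products
$\pi^* c^{V_\mu}$ span the forms of degree $q$. Since $\pi^*$ is
injective, we are done.
\end{proof}

\section{The main result} \label{sec main}

Fix a piecewise hereditary algebra $\Lambda$ and a type $\bx$. Put
$\calZ := \calZ(\bx) \subseteq \rep_\Lambda(\bd)$, and let
$\widetilde{\calZ}$ be its normalization. Products over $i$ are
taken over the indices with $x_i \neq 0$. The morphism~\eqref{eq
sum} is dominant onto $\calZ$ and has a smooth irreducible source,
so it lifts equivariantly to $\widetilde{\calZ}$. We obtain maps,
compatible with products,
\begin{equation} \label{eq chain}
\SI[\rep_\Delta(\bd)]_\theta \to \SI[\calZ]_\theta \hookrightarrow
\SI[\widetilde{\calZ}]_\theta \hookrightarrow \bigotimes_i
\SI[\calU_i]_\theta.
\end{equation}

\begin{proposition} \label{key}
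Let $V = \bigoplus_j V_j[j] \in \calK$ have class $\theta$, and
suppose that $c^V$ is non-zero on $\calZ$.
\begin{enumerate}
\item For $j \neq i$ the section $c^{V_j}$ has no zeros on
$\frakU_i$, and
\[
\SI[\calU_i]_\theta = u_i \cdot S(x_i)_{[V_i]}, \qquad \text{where }
u_i := \prod_{j \neq i} (c^{V_j})^{(-1)^{i - j}}.
\]
\item The composition of the maps~\eqref{eq chain} is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X \in \frakU_i$. Since $V_j[j] \in \calK$ and $X[i]$ is a
module, $\Hom(V_j[j], X[i + k])$ vanishes for $k \neq 0, 1$. The
spaces $\Hom(V_j, X)$ and $\Ext^1(V_j, X)$ occur for $k = j - i$ and
$k = j - i + 1$. If $j \neq i$, one of them therefore vanishes. As
$\langle [V_j], x_i \rangle = 0$, both vanish. So multiplication by
$u_i$ is an isomorphism $\calL_{V_i} \to \calL_{(-1)^i \theta}$ over
$\frakU_i$. Now~(1) follows from~\eqref{eq dictionary} and
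Proposition~\ref{extension}.

For each $j$ let $V_j'$ be a general object of class $[V_j]$, so
that $V_j'[j] \in \calK$ and $V_j' \perp x_i$ for all $i$. Put $V'
:= \bigoplus_j V_j'[j]$. By the previous paragraph, the complex
$\RHom(V', \calX[i])$ over $\frakU_i$ is quasi-isomorphic to
$\RHom(V_i', \calX)$. Hence the function $c^{V'}$ on $\calU_i$ is
the image of $c^{V_i'}$ under some isomorphism $\calL_{V_i} \to
\calL_{(-1)^i \theta}$. Since $\Gamma(\frakU_i, \calO) = \Bbbk$,
this isomorphism is a scalar multiple of $u_i$.

Determinants are multiplicative on direct sums. So the image of
$c^{V'}$ under~\eqref{eq chain} is a non-zero multiple of
$\bigotimes_i u_i c^{V_i'}$. The objects $V_i'$ vary independently.
By Proposition~\ref{spanning} and Lemma~\ref{dense}, these tensors
span $\bigotimes_i u_i \cdot S(x_i)_{[V_i]}$, which proves~(2).
\end{proof}

Let $\Sigma$ be the set of weights $\theta$ for which $\calZ$
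contains a $\theta$-semi-stable module. It is defined by the
conditions $\theta(\bd) = 0$ and $\theta(\bd') \leq 0$, where $\bd'$
runs through the dimension vectors of the submodules of a general
module in $\calZ$. Thus $\Sigma$ is the set of lattice points of a
rational polyhedral cone. Let $S^{(i)}$ be the $K_0$-graded ring
obtained from $S(x_i)$ by inverting the homogeneous elements which
have no zeros on $\frakU_i$.

\begin{theorem} \label{main}
Let $\Lambda$ be a piecewise hereditary algebra over an
algebraically closed field of any characteristic. Let $\calZ$ be an
irreducible component of $\rep_\Lambda(\bd)$, or more generally the
closure of the set of modules of a given type. Let $\bx$ be the type
of its general module.
\begin{enumerate}
\item We have $\SI[\calZ]_\theta \neq 0$ if and only if $\theta \in
\Sigma$. In particular, $\SI[\calZ]_{n \theta} \neq 0$ for some $n
\geq 1$ implies $\SI[\calZ]_\theta \neq 0$.
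\item Every semi-invariant on $\widetilde{\calZ}$ comes from a
semi-invariant on $\rep_\Delta(\bd)$. In particular, $\SI[\calZ] =
\SI[\widetilde{\calZ}]$ is a normal domain, spanned by the functions
$c^V$ with $V \in \calK$.
\item There is an isomorphism of graded algebras
\[
\SI[\calZ] \simeq \bigoplus_{\theta \in \Sigma} \bigotimes_i
S^{(i)}_{(-1)^i \theta}.
\]
If $\theta \in \Sigma$ and $\bigoplus_j V_j[j] \in \calK$ is any
object of class $\theta$ whose determinant is non-zero on $\calZ$,
then $\SI[\calZ]_\theta \simeq \bigotimes_i S(x_i)_{[V_i]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f \in \SI[\widetilde{\calZ}]_\theta$ be non-zero at a point $y$
lying over a module $M$. The action of the scalars shows that
$\theta(\bd) = 0$. For a submodule $N$ of $M$, let $g(z)$ act by $z$
on $N$ and trivially on a vector space complement. Then $g(z) \ast
M$ has a limit as $z \to 0$. So does $g(z) \ast y$, because the
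normalization map is finite. Since $f(g(z) \ast y) = z^{-\theta(N)}
f(y)$, we get $\theta(N) \leq 0$. Thus $\theta \in \Sigma$.

Conversely, if $\theta \in \Sigma$, then
Proposition~\ref{saturation} provides an object $V$ to which
Proposition~\ref{key} applies. This proves~(1), and shows that
in~\eqref{eq chain} the first map is surjective and the other two
are bijective. Together with Proposition~\ref{known} this gives~(2),
as the invariants of a normal domain form a normal domain. Finally,
\[
u_i \cdot S(x_i)_{[V_i]} \subseteq S^{(i)}_{(-1)^i \theta} \subseteq
\Gamma(\frakU_i, \calL_{(-1)^i \theta}),
\]
and the outer terms are equal by Proposition~\ref{key}(1). This
proves~(3).
\end{proof}

We return to the situation of~\cite{B1}. By~\cite{LP}, we may assume
there that $T$ is a tilting bundle and that the chosen separating
family consists of the indecomposable torsion sheaves. Let $S_{a,
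k}$, for $k \in \bbZ / r_a$, be the simple sheaves over $\lambda_a$,
numbered so that $\tau S_{a, k} = S_{a, k - 1}$. Write the class of
a torsion sheaf as
\[
x = p h + \sum_{a, k} p_{a, k} [S_{a, k}], \qquad \min_k p_{a, k} = 0
\text{ for each } a.
\]
Let $\calI_a$ be the set of $k \in \bbZ / r_a$ for which there is $n
\geq 1$ with $p_{a, k + n} = p_{a, k}$ and $p_{a, k + l} > p_{a, k}$
for all $l \in [1, n - 1]$. Let $\calI_a^0 \subseteq \calI_a$
consist of those $k$ with $p_{a, k} = 0$.

\begin{corollary} \label{regular}
Let $\Lambda$ be concealed-canonical, and let $\bd$ be the dimension
vector of a regular module whose class $x$ has $p > 0$. In every
characteristic, the full ring $\Bbbk[\rep_\Lambda(\bd)]^{\SL(\bd)}$
is isomorphic to $S(x)$ and to the complete intersection
\[
\Bbbk[Y_0, \ldots, Y_p, \ Z_{a, k} : a \in [1, t], \ k \in \calI_a]
\Big/ \Bigl( \sum_{j = 0}^p \lambda_a^j Y_j - \prod_{k \in
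\calI_a^0} Z_{a, k} : a \in [1, t] \Bigr).
\]
\end{corollary}

\begin{proof}
Take the type with $x_0 = x$ and no other non-zero terms. Then
$\frakU_0 = \frakM(x)$, and $\calZ$ is the closure of the set of
regular modules. Every sheaf $Y$ with $Y \perp x$ is torsion. For a
non-zero torsion sheaf $Y$, both $\Hom(T, Y)$ and $\Ext^1(Y, T)$ are
non-zero, so $Y[j] \in \calK$ if and only if $j = 0$. Hence $\Sigma
= \{ v : v \perp x \}$ and $\SI[\calZ] = S(x)$.

Let $A \subseteq \Bbbk[\rep_\Lambda(\bd)]^{\SL(\bd)}$ be the image
of $\SI[\rep_\Delta(\bd)]$. The main theorem of~\cite{B1} states
that $A$ has the displayed presentation. By the last proposition
of~\cite[Section~4]{B1}, no non-zero semi-invariant in $A$ vanishes
on $\calZ$. By geometric reductivity~\cite[Appendix to
Chapter~1]{MFK}, each semi-invariant on $\rep_\Lambda(\bd)$ has a
power in $A$. Hence the restriction
$\Bbbk[\rep_\Lambda(\bd)]^{\SL(\bd)} \to \SI[\calZ]$ is injective.
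It is already surjective on $A$, by Theorem~\ref{main}(2), so the
three rings coincide.
\end{proof}

In tame type these rings supply all the non-trivial factors in
Theorem~\ref{main}(3). Recall that Euclidean quivers and tubular
algebras are derived equivalent to weighted projective lines of
domestic and tubular type, respectively.

\begin{corollary} \label{tame}
Let $\calH$ be given by a Dynkin quiver, or by a weighted projective
line of domestic or tubular type. Then each ring $S(x)$ is either
the monoid algebra of $\{ v : v \perp x \}$ or one of the complete
intersections from Corollary~\ref{regular}.
\end{corollary}

\begin{proof}
Choose $X$ of class $x$ with $\dim \End(X)$ minimal. If $X$ is
rigid, then evaluation at this dense point identifies $S(x)$ with
the monoid algebra.

Otherwise $\calH = \coh \bbX$, and by~\eqref{eq End} the sheaf $X$
has a non-rigid indecomposable summand $X'$. We use the
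classification of indecomposable sheaves from~\cite{GL1, LM}. The
sheaf $X'$ lies in a tube of some slope $\mu$, with $\mu = \infty$
in the domestic case. An autoequivalence $\Phi$ of $\calD$ takes the
semi-stable sheaves of slope $\mu$ onto the torsion sheaves. Put
$h_\mu := \Phi^{-1} h$. Then $X'$ has a subobject and a quotient of
class $h_\mu$. Every indecomposable $Y$ of slope different from
$\mu$ satisfies $\langle h_\mu, [Y] \rangle = - \langle [Y], h_\mu
\rangle \neq 0$, so $\Ext^1(X', Y)$ or $\Ext^1(Y, X')$ is non-zero.
By~\eqref{eq End}, $X$ is thus semi-stable of slope $\mu$, and $\Phi
x$ is a torsion class with $p > 0$.

A general object of class $x$ now has a summand of class $h_\mu$.
Hence every $V$ with $V \perp x$ is semi-stable of slope $\mu$, and
$\Phi$ identifies the grading monoids of $S(x)$ and $S(\Phi x)$.
Restriction to the open substack of semi-stable sheaves embeds
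$S(x)$ in $S(\Phi x)$. This embedding is surjective by
Proposition~\ref{spanning}.
\end{proof}

\begin{corollary}
If $\calH = \rep Q$, where $Q$ is any acyclic quiver, then
$\SI[\calZ]$ has rational singularities in characteristic $0$ and is
strongly $F$-regular in positive characteristic. In particular, it
is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Put $\bbV := \prod_i \rep_Q(x_i)$, $G := \prod_i \GL(x_i)$ and $G'
:= \prod_i \SL(x_i)$. Then $\prod_i \frakU_i = [O / G]$ for an open
subset $O$ of $\bbV$, and $\Bbbk[O] = \Bbbk[\bbV][u^{-1}]$ for a
semi-invariant $u$. The line bundles in~\eqref{eq dictionary} are
given by characters of $G$ which depend additively on $\theta$. By
Propositions~\ref{saturation} and~\ref{key} and
Theorem~\ref{main}(1), $\SI[\calZ]$ is therefore the ring of
invariants of the torus $G / G'$ in $\Bbbk[\bbV]^{G'}[u^{-1}]
\otimes \Bbbk[\Sigma]$. The normal monoid algebra $\Bbbk[\Sigma]$ is
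a direct summand of a polynomial ring with some variables inverted.
Thus $\SI[\calZ]$ is a direct summand of a polynomial ring over
$\Bbbk[\bbV]^{G'}$ localized at one element.

In characteristic $0$, rational singularities pass to direct
summands~\cite{Bo}, and $\Bbbk[\bbV]^{G'}$ is a direct summand of
$\Bbbk[\bbV]$. In positive characteristic, $\Bbbk[\bbV]$ has a good
filtration, so $\Bbbk[\bbV]^{G'}$ is strongly $F$-regular by
Hashimoto's theorem~\cite{Hs}. This property passes to polynomial
extensions, localizations and direct summands, and it implies the
Cohen--Macaulay property~\cite{HH}.
\end{proof}

For $\theta \in \Sigma$ let $\calM(\calZ)_\theta := \Proj
\bigoplus_{n \geq 0} \SI[\calZ]_{n \theta}$ be King's moduli space.
The second part of the next corollary confirms, for piecewise
hereditary algebras, the expectation from~\cite{CC} about moduli
spaces of tame algebras.

\begin{corollary}
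Let $\theta \in \Sigma$, and let $V$ be as in
Proposition~\ref{key}.
\begin{enumerate}
\item The variety $\calM(\calZ)_\theta$ is normal, and
\[
\calM(\calZ)_\theta \simeq \prod_i \Proj \bigoplus_{n \geq 0}
S(x_i)_{n [V_i]}.
\]
For $\calH = \rep Q$ the factors are moduli spaces of
representations of $Q$.
\item If $\Bbbk$ has characteristic $0$ and $\Lambda$ is tame, then
every irreducible component of every moduli space of semi-stable
$\Lambda$-modules is a product of projective spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
Normality follows from Theorem~\ref{main}(2). Apply
Proposition~\ref{key} to $V^{\oplus n}$, for which $u_i$ is replaced
by $u_i^n$. It shows that $\bigoplus_n \SI[\calZ]_{n \theta}$ is the
Segre product of the rings $\bigoplus_n S(x_i)_{n [V_i]}$. Each of
them is finitely generated, being the corresponding ring for the
closure of $\calU_i$. This proves~(1).

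A component of a moduli space equals $\calM(\calZ)_\theta$ for some
component $\calZ$, so it is normal. By~\cite[Theorem~1]{CK}, a
normal component is a product of symmetric powers of spaces
$\calM(\calZ')_\theta$, where the $\calZ'$ are irreducible
components which contain $\theta$-stable modules and are not orbit
closures. For a tame algebra these spaces are rational projective
curves (see~\cite{CC} and~\cite[Section~1.1]{CK}). They are normal
by~(1), hence isomorphic to $\bbP^1$, whose symmetric powers are
projective spaces.
\end{proof}

We close by showing that $\SI[\calZ]$ need not be a complete
intersection, even for a tame canonical algebra. Take the weight
type $(2, 2, 2)$, and let $\bd$ be $2$ at the sink and $1$
elsewhere. A module consists of scalars $a_1, a_2, a_3$ and vectors
$b_1, b_2, b_3 \in \Bbbk^2$ with $a_1 b_1 + a_2 b_2 + a_3 b_3 = 0$.
The modules for which the vectors $b_k$ span $\Bbbk^2$ form an
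irreducible open set, so its closure $\calZ$ is a component. By
Theorem~\ref{main}(2), $\SI[\calZ]$ is generated by the entries of
the matrix
\[
\begin{bmatrix}
a_1 & a_2 & a_3 \\
\det(b_2, b_3) & \det(b_3, b_1) & \det(b_1, b_2)
\end{bmatrix}.
\]
On this open set the matrix runs through all rank one matrices with
non-zero second row. Hence $\SI[\calZ]$ is the coordinate ring of
the $2 \times 3$ matrices of rank at most one, which is not
Gorenstein.

\end{document}
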